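# Hahn sums and the left and right primitive spectra of regular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccella realized the restricted Hahn power of $\mathbb Z$ over a poset $I$ with a finite cofinal subset as $K_0$ of a locally matricial algebra, and found the primitive ideals of that algebra. We prove that, over any poset, a restricted Hahn sum of groups with order-unit is realizable if and only if its summands are. We also determine all pairs of left and right primitive spectra of von Neumann regular rings whose ideals correspond to the lower subsets of $I$. Every possible pair occurs for a locally matricial algebra with Baccella's $K_0$. In particular, there is a unit-regular ring that is primitive on one side only.

## 1. Introduction

Rings need not be unital, "regular" means von Neumann regular, and modules satisfy $RM=M$. Regular rings have local units, and their ideals are regular. An algebra over a field $K$ is *locally matricial* if it is a directed union of finite products of full matrix algebras over $K$. Such algebras are regular, and the unital ones are unit-regular. A partially ordered abelian group is *$K$-realizable* if it is order isomorphic to $K_0$ of a locally matricial $K$-algebra.

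Let $I$ be a nonempty poset. The *restricted Hahn sum* $\Sigma(I,G_i)$ of partially ordered abelian groups $G_i$ is $\bigoplus_i G_i$, where $\xi\ge0$ means that $\xi_i>0$ for every maximal element $i$ of the support of $\xi$.

Write ${\uparrow}Y$ and ${\downarrow}Y$ for the upper and lower sets generated by $Y$, and $[Y]^{<\omega}$ for the set of finite subsets of $Y$. A *filter* is a nonempty, downward directed upper subset of $I$. It is *countably generated* if it has a countable coinitial subset.

An *$I$-ring* is a regular ring $R$ together with an isomorphism $L\mapsto J(L)$ from the lattice of lower subsets of $I$ onto the lattice of ideals of $R$. Put $J_i=J({\downarrow}i)$. The product of two ideals of a regular ring is their intersection, so the prime ideals of $R$ are exactly the ideals
$$P_F=J(I\setminus F),\qquad F\text{ a filter}.$$
Let $\operatorname{Prim}_\ell R$ be the set of filters $F$ such that $P_F$ is the annihilator of a simple left module. Define $\operatorname{Prim}_rR$ using right modules.

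### Previous results

Baccella [Ba, Theorems 4.1, 5.7, 6.4] proved the following, extending work of Bergman [Be2] and Baccella–Spinosa [BS].

> If $I$ has a finite cofinal subset, then over every field there is a unital locally matricial $I$-ring $R$ with $K_0(R)\cong\Sigma(I,\mathbb Z)$, for which both $\operatorname{Prim}_\ell R$ and $\operatorname{Prim}_rR$ consist of the filters having a coinitial chain.

Goodearl and Handelman [GH] showed that dimension groups with order-unit of cardinality at most $\aleph_1$ are realizable over every field, as are their tensor products. Wehrung [W] found non-realizable dimension groups of cardinality $\aleph_2$. The recent realization theorem of [ABCPV] concerns countable monoids, so it gives no further dimension groups.

A prime regular ring is primitive on both sides if its nonzero ideals have a countable coinitial family (Fisher–Snider [FS]), or if it is an algebra of countable dimension (Ara–Bell [AB]). Prime non-primitive regular rings were constructed by Domanov [D], Abrams–Bell–Rangaswamy [ABR] and Baccella. In these constructions left and right primitivity coincide. Bergman's ring that is primitive on one side only [Be1] is not regular, and we know of no earlier regular example.

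### New results

**Theorem 1.** *Let $K$ be a field, $I$ a poset, and $G_i$ $(i\in I)$ nonzero partially ordered abelian groups with order-unit. Then $\Sigma(I,G_i)$ is $K$-realizable if and only if every $G_i$ is $K$-realizable.*

For example, the $G_i$ may be arbitrary nonzero dimension groups with order-unit of cardinality at most $\aleph_1$, with no bound on $|I|$.

Call a set $\mathcal A$ of filters of $I$ *admissible* if it satisfies the following two conditions.

- **(A1)** $\mathcal A$ contains every countably generated filter.
- **(A2)** For each $F\in\mathcal A$ there is a map $h\colon[F]^{<\omega}\to F$ such that ${\uparrow}Y\in\mathcal A$ whenever $Y\subseteq F$ is *$h$-closed*, that is, $h([Y]^{<\omega})\subseteq Y$.

The set of all filters is admissible: let $h(S)$ be a lower bound of $S$. Choosing this bound in a fixed coinitial chain shows that the filters with a coinitial chain form an admissible set. Using a countable chain shows the same for the countably generated filters.

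**Theorem 2.** *Let $\mathcal L$ and $\mathcal R$ be sets of filters of a poset $I$. There is an $I$-ring $R$ with*
$$\operatorname{Prim}_\ell R=\mathcal L,\qquad \operatorname{Prim}_rR=\mathcal R$$
*if and only if $\mathcal L$ and $\mathcal R$ are both admissible.*

*In that case, for any field $K$ and any simple unital locally matricial $K$-algebras $B_i$ $(i\in I)$, one can choose $R$ to be a locally matricial $K$-algebra with $K_0(R)\cong\Sigma(I,K_0(B_i))$.*

In both theorems, if $I$ has a finite cofinal subset, the realizing algebra can be chosen unital, with $[1]$ any prescribed order-unit.

Baccella's result quoted above is the case where all $B_i=K$ and $\mathcal L=\mathcal R$ is the set of filters with a coinitial chain. We do not consider his functoriality results. Theorem 2 imposes no relation between $\mathcal L$ and $\mathcal R$, which has the following consequence.

**Corollary 3.** *Let $I$ be downward directed, with a finite cofinal subset and no countable coinitial subset. Over any field there are four prime unital locally matricial $I$-rings, all with $K_0\cong\Sigma(I,\mathbb Z)$ and the same order-unit, which are primitive on both sides, on the left only, on the right only, and on neither side, respectively.*

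*In particular, over any field there is a unit-regular algebra of dimension $\aleph_1$, whose ideals form a chain, that is left primitive but not right primitive.*

The dimension $\aleph_1$ is the least possible, by [AB].

The asymmetry comes from a multilinear version of the Heisenberg double of the shuffle and concatenation algebras (§3). We glue copies of it by a construction modelled on Leavitt path algebras and on the Fock space of Voiculescu's reduced free product [V]. Apart from standard facts, the construction uses one external result.

**Extension theorem** (Goodearl [G, Theorem 3.4]). *If $J$ is an ideal of a $K$-algebra $E$, and both $J$ and $E/J$ are locally matricial, then so is $E$.*

## 2. Admissibility

**Lemma 2.1.** *Let $R$ be regular and let $m$ be an element of a left $R$-module. If $a_1m=\dots=a_nm=m$, then $um=m$ for some $u\in a_1R\cap\dots\cap a_nR$.*

*Proof.* By induction it suffices to treat two elements $a,b$. Put $d=b-ab$, choose $d'$ with $dd'd=d$, and put $u=b-bd'd\in bR$. Then $u-au=d-dd'd=0$, so $u\in aR$. Since $dm=0$, we have $um=m$. ∎

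The next lemma is a variant of the primitivity criteria in [F], [ABR] and [Ba].

**Lemma 2.2.** *Let $R$ be an $I$-ring and $F$ a filter. Suppose that elements $a_\lambda\notin P_F$ generate a downward directed family of right ideals $a_\lambda R$, and that each $J_i$ with $i\in F$ contains some $a_\lambda$. Then $F\in\operatorname{Prim}_\ell R$.*

*Proof.* Work in $\bar R=R/P_F$. Passing to a coinitial subfamily, we may assume that all $a_\lambda$ lie in $e\bar R$ for one idempotent $e$. By directedness,
$$N=\{r\in\bar Re: ra_\lambda=0\text{ for some }\lambda\}$$
is a submodule of $\bar Re$, and $e\notin N$. Choose a maximal submodule $N'\supseteq N$ and put $M=\bar Re/N'$.

If $a_\lambda ba_\lambda=a_\lambda$, then $e-a_\lambda be\in N$, so $a_\lambda be\notin N'$. Thus $a_\lambda M\ne0$ for all $\lambda$. The annihilator of $M$ contains $P_F$ and contains no $J_i$ with $i\in F$, so it equals $P_F$. ∎

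**Proposition 2.3.** *For every $I$-ring $R$, the sets $\operatorname{Prim}_\ell R$ and $\operatorname{Prim}_rR$ are admissible.*

*Proof.* By symmetry we treat the left side. Condition (A1) is the Fisher–Snider theorem, which we can recover as follows. Let $i_1,i_2,\dots$ be coinitial in $F$. Choose $a_0\notin P_F$ and then, by primeness, $a_n\in a_{n-1}J_{i_n}\setminus P_F$. Now apply Lemma 2.2.

For (A2), let $M$ be a simple left module with annihilator $P_F$, and fix $0\ne m\in M$. For $i\in F$ we have $J_im=J_iM=M$, so $a_im=m$ for some $a_i\in J_i$. By Lemma 2.1 and recursion on $|S|$, choose $u_S$ for $S\in[F]^{<\omega}$ such that
$$u_Sm=m,\qquad u_S\in u_TR\ \ (T\subsetneq S),\qquad u_S\in a_iR\ \ (i\in S).$$
Since $u_S\notin P_F=\bigcap_{k\in F}P_{{\uparrow}k}$, there is $h(S)\in F$ with $u_S\notin P_{{\uparrow}h(S)}$. For $i\in S$ we have $u_S\in J_i$, which forces $h(S)\le i$.

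If $Y$ is $h$-closed, then ${\uparrow}Y$ is therefore a filter. The elements $u_S$ with $S\in[Y]^{<\omega}$ lie outside $P_{{\uparrow}Y}$ and satisfy the hypotheses of Lemma 2.2 for this filter. ∎

For the converse we need (A2) in a different form.

**Lemma 2.4.** *Let $\mathcal A$ be admissible and suppose that $F\in\mathcal A$ is not countably generated. There is a map $g\colon[F]^{<\omega}\to F$ such that*

1. *$g(S)<g(T)$ whenever $T\subsetneq S$;*
2. *$g(\{i\})\le i$ for all $i\in F$;*
3. *${\uparrow}g([Y]^{<\omega})\in\mathcal A$ for every $Y\subseteq F$.*

*Proof.* Take $h$ as in (A2). Since $F$ has no minimal element, there is a map $d\colon F\to F$ with $d(i)<i$. Let $C(Y)$ be the closure of $Y$ under $h$ and $d$. For finite $S$, the set $C(S)$ is countable and generates a filter. As it is closed under $d$, each of its finite subsets has a strict lower bound in it. Enumerate $C(S)=\{c_{S,n}:n\ge0\}$.

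By recursion on $|S|$, choose $g(S)\in C(S)$ strictly below all elements of $S$, all $g(T)$ with $T\subsetneq S$, and all $c_{T,n}$ with $T\subseteq S$ and $n\le|S|$. This gives (1) and (2).

If $Y$ is finite, the filter in (3) is ${\uparrow}g(Y)$, and (A1) applies. If $Y$ is infinite, then $g([Y]^{<\omega})$ is coinitial in the $h$-closed set $C(Y)=\bigcup_{T\in[Y]^{<\omega}}C(T)$, and (A2) applies. ∎

## 3. Shuffle blocks

Fix a field $K$ and a set $X$. A *node* is a finite subset of $X$. A *word* is a finite sequence of distinct letters of $X$, and $\underline w$ is the set of letters of $w$.

An *arrow* is a pair $\alpha=(S,w)$ consisting of a node and a word with $S\cap\underline w=\emptyset$. Its source is $s\alpha=S$ and its target is $t\alpha=S\cup\underline w$. It is *trivial* if $w$ is empty, and *proper* otherwise. For words $u,w$ with no common letter, $\operatorname{Sh}(u,w)$ is the set of their shuffles.

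Let $\Lambda$ be the vector space with a basis of symbols $[S,w]$, one for each arrow. Define operators on $\Lambda$ by
$$x_{(S,u)}[S\cup\underline u,w]=\sum_{z\in\operatorname{Sh}(u,w)}[S,z],\qquad y_{(S,u)}[S,uw]=[S\cup\underline u,w],$$
and let them vanish on all other basis vectors. For the trivial arrow at $S$, both operators equal a projection $1_S$. Let $A(X)$ be the algebra generated by these operators.

**Lemma 3.1.** *The algebra $A(X)$ is locally matricial and has the following properties.*

- **(B1)** *The $1_S$ are orthogonal idempotents, $x_\alpha=1_{s\alpha}x_\alpha1_{t\alpha}$, and $y_\alpha=1_{t\alpha}y_\alpha1_{s\alpha}$.*
- **(B2)** *If $t\alpha=s\beta$, then $x_\alpha x_\beta$ is a linear combination of elements $x_\gamma$, and $y_\beta y_\alpha$ is a linear combination of elements $y_\gamma$, with $s\gamma=s\alpha$ and $t\gamma=t\beta$.*
- **(B3)** *If $s\alpha=s\beta$, then $y_\alpha x_\beta$ is either $0$ or of the form $x_\gamma y_\delta$, where $s\gamma=t\alpha$, $s\delta=t\beta$ and $t\gamma=t\delta=t\alpha\cup t\beta$. If also $t\alpha=t\beta$, it equals $1_{t\alpha}$ for $\alpha=\beta$ and $0$ for $\alpha\ne\beta$.*
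- **(B4)** *The elements $x_\alpha y_\beta$ with $t\alpha=t\beta$ form a basis.*

*Proof.* Property (B1) is clear, and (B2) follows from the associativity of shuffling and of concatenation.

For (B3), let $\alpha=(S,v)$ and $\beta=(S,u)$. Let $v_1$ be the subword of $v$ formed by the letters in $\underline u$, and $v_2$ the complementary subword. Some shuffle of $u$ and $w$ begins with $v$ exactly when $u=v_1u'$ and $w=v_2w'$ for some $u',w'$. The shuffles beginning with $v$ are then the words $vz$ with $z\in\operatorname{Sh}(u',w')$. Hence
$$y_{(S,v)}x_{(S,u)}=x_{(S\cup\underline v,\,u')}\,y_{(S\cup\underline u,\,v_2)}\quad\text{if }u=v_1u',$$
and the product is zero if $v_1$ is not a prefix of $u$. This proves (B3).

By (B1)–(B3), the elements in (B4) span $A(X)$. Given a nontrivial relation $\sum c_{\alpha\beta}x_\alpha y_\beta=0$, choose $\beta_0$ occurring in it with $t\beta_0$ minimal. Applying the relation to $[\beta_0]$ gives $\sum_\alpha c_{\alpha\beta_0}[\alpha]=0$, a contradiction. This proves (B4).

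Suppose $X$ is finite. For each node $T$, the algebra $A(X)$ preserves the span of the arrows with target $T$. Let $n_T$ be the dimension of this span. By (B4), $\dim A(X)=\sum_Tn_T^2$, so $A(X)\cong\prod_TM_{n_T}(K)$. In general, (B4) and the multiplication rules show that $A(X)$ is the directed union of copies of the $A(X')$, with $X'\subseteq X$ finite. ∎

The algebra $A(X)^{\mathrm{op}}$, with the names $x_\alpha$ and $y_\alpha$ interchanged, also satisfies Lemma 3.1. We call both $A(X)$ and $A(X)^{\mathrm{op}}$ *blocks on $X$*.

By (B4), the identities in (B1)–(B3) give a presentation of a block $A$. By (B2) and (B4), for each node $T$ the left module
$$\Delta_T=A1_T\Big/\sum_{\beta\text{ proper},\ s\beta=T}Ay_\beta$$
has a basis consisting of the classes $\bar x_\alpha$ with $t\alpha=T$.

**Proposition 3.2.** *Let $A$ be a block on $X$ and $Q$ a simple left $A$-module. Then $\{S:1_SQ\ne0\}=[Y]^{<\omega}$ for some $Y\subseteq X$. If $A=A(X)^{\mathrm{op}}$, then $Y$ is countable.*

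*Proof.* The set in question is nonempty. It is closed under subsets because $1_{t\alpha}=y_\alpha1_{s\alpha}x_\alpha$. This identity and (B4) also give $1_SA1_T\subseteq A1_{S\cup T}A$. Since the annihilator of $Q$ is prime, the set is closed under finite unions. This proves the first assertion.

For the second, regard $Q$ as a simple right module over $E=A(X)$, and fix $0\ne q\in Q1_\emptyset$. For $a\in Y$, simplicity gives $qE1_{\{a\}}E=Q$. So $qf_a=q$ for some $f_a\in E1_{\{a\}}E1_\emptyset$. By (B4),
$$f_a\in\sum_{w\in\Omega_a}E\,y_{(\emptyset,w)}$$
for a finite set $\Omega_a$ of words, each containing the letter $a$. Let $X_a$ be the finite set of letters occurring in these words.

Suppose $Y$ is uncountable. Choose a countably infinite $Y_0\subseteq Y$, then $b\in Y\setminus\bigcup_{a\in Y_0}X_a$, and then $a\in Y_0\setminus X_b$. Since $b\notin X_a$ and $a\notin X_b$, no word has both a prefix in $\Omega_a$ and a prefix in $\Omega_b$. Hence every basis vector of $\Lambda$ is killed by $f_a$ or by $f_b$. It follows that $Ef_a\cap Ef_b=0$, which contradicts the right-hand version of Lemma 2.1. ∎

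## 4. Gluing blocks along a poset

A *system* over $I$ consists of the following data:

- nonzero unital locally matricial $K$-algebras $B_i$ $(i\in I)$, with identities $e_i$;
- a family of blocks $A_c$ on sets $X_c$, where nodes and arrows of different blocks are regarded as distinct;
- a map $g$ from the set of all nodes to $I$, with $g(t\alpha)<g(s\alpha)$ for every proper arrow $\alpha$;
- for each node $S$, a linear functional $\phi_S$ on $B_{g(S)}$ with $\phi_S(e_{g(S)})=1$.

For a node $S$ with $g(S)=j$, put
$$N_S=\{b\in B_j:\phi_S(B_jb)=0\},\qquad N'_S=\{b\in B_j:\phi_S(bB_j)=0\}.$$
The form $(b',b)\mapsto\phi_S(b'b)$ is nondegenerate on $B_j/N'_S\times B_j/N_S$. It remains nondegenerate on $\ker\phi_S/N'_S\times\ker\phi_S/N_S$, since these spaces are the orthogonal complements of $e_j$ and $\phi_S(e_j)=1$.

The *algebra $R$ of the system* is generated by the algebra $B=\bigoplus_iB_i$ and by symbols $x_\alpha,y_\alpha$ for all arrows, subject to the following relations.

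- **(R1)** $x_\alpha=e_{g(s\alpha)}x_\alpha e_{g(t\alpha)}$ and $y_\alpha=e_{g(t\alpha)}y_\alpha e_{g(s\alpha)}$. For the trivial arrow at $S$, both equal $e_{g(S)}$.
- **(R2)** The identities (B2) and (B3) of each block hold, with $1_S$ read as $e_{g(S)}$.
- **(R3)** For proper $\alpha,\beta$ and $b\in B_{g(s\alpha)}$, the product $y_\alpha bx_\beta$ equals $\phi_{s\alpha}(b)y_\alpha x_\beta$ if $s\alpha=s\beta$, and equals $0$ otherwise.
- **(R4)** For proper $\alpha$, we have $N_{s\alpha}x_\alpha=0=y_\alpha N'_{s\alpha}$.

These relations are symmetric: replacing all $B_i$ and all blocks by their opposites replaces $R$ by $R^{\mathrm{op}}$.

### Paths

Choose $\Gamma_S\subseteq\ker\phi_S$ representing a basis of $\ker\phi_S/N_S$. A *path from $j$ to $i$* is a sequence $p=(b_1,\alpha_1,\dots,b_n,\alpha_n)$, with all $\alpha_r$ proper, such that

- $g(s\alpha_1)=j$, $\ g(t\alpha_r)=g(s\alpha_{r+1})$ for $r<n$, and $g(t\alpha_n)=i$;
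- $b_r\in\{e_{g(s\alpha_r)}\}\cup\Gamma_{s\alpha_r}$ for all $r$;
- $b_{r+1}\in\Gamma_{s\alpha_{r+1}}$ whenever $t\alpha_r=s\alpha_{r+1}$.

Put $x_p=b_1x_{\alpha_1}\cdots b_nx_{\alpha_n}$. We also allow an empty path from $i$ to $i$, with $x_p=e_i$. A nonempty path from $j$ to $i$ has $j>i$.

*Copaths* $q$ are defined in the same way using $N'_S$ in place of $N_S$, and we put $y_q=y_{\alpha_n}b_n\cdots y_{\alpha_1}b_1$.

A nonempty path is *$S$-headed* if $s\alpha_1=S$ and $b_1=e_{g(S)}$. By (R3),
$$y_\delta x_p=0\quad\text{if }\delta\text{ is proper and }p\text{ is nonempty and not }s\delta\text{-headed}.\tag{4.1}$$

For a fixed node $S$, the paths $p$ starting at $g(S)$ correspond bijectively to the pairs
$$(\alpha,p'):\qquad s\alpha=S,\quad p'\text{ is a path starting at }g(t\alpha)\text{ that is not }t\alpha\text{-headed}.\tag{4.2}$$
If $p$ is $S$-headed, then $\alpha$ is its first arrow and $p'$ is the rest. Otherwise $\alpha$ is trivial and $p'=p$. In both cases $x_p=x_\alpha x_{p'}$.

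**Lemma 4.1.** *For each $i\in I$ there is a left $R$-module $U$ on which $B_i$ acts faithfully, such that $e_jU=0$ unless $j\ge i$.*

*Proof.* Let $U_j=\bigoplus_p p\otimes B_i$, where $p$ runs over the paths from $j$ to $i$, and let $U=\bigoplus_jU_j$. For a node $S$ write
$$U_{g(S)}=U^S\oplus Z_S,$$
where $U^S$ comes from the $S$-headed paths and $Z_S$ from the others.

Let $B_i$ act on $U_i=B_i$ by multiplication. For $j\ne i$, separating the first coefficient of a path identifies
$$U_j=\bigoplus_{g(S)=j}(B_j/N_S)\otimes U^S.\tag{4.3}$$
Let $B_j$ act on the first tensor factors. Let each $B_j$ annihilate $U_k$ for $k\ne j$.

For a block $A_c$, the bijections (4.2) identify the external direct sum $\bigoplus_SU_{g(S)}$ with the $A_c$-module $\bigoplus_T\Delta_T\otimes Z_T$. Here $S$ and $T$ run over the nodes of the block. We obtain maps
$$x_\alpha\colon U_{g(t\alpha)}\to U_{g(s\alpha)},\qquad y_\alpha\colon U_{g(s\alpha)}\to U_{g(t\alpha)},$$
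which we extend by zero to $U$. They satisfy (R1) and (R2).

Let $\alpha$ be proper with source $S$, and put $j=g(S)$. By (B2) and the definition of $\Delta_S$,
$$x_\alpha U\subseteq U^S,\qquad y_\alpha Z_S=0.$$
If $j=i$, then $U^S=0$, so both operators vanish. Otherwise, in (4.3), the space $U^S$ is $\bar e_j\otimes U^S$, and $Z_S$ is the sum of $(\ker\phi_S/N_S)\otimes U^S$ and the summands belonging to the other nodes. Now (R3) follows because $b-\phi_S(b)e_j\in\ker\phi_S$. Relation (R4) follows because $N_S\bar e_j=0$ and $N'_SB_j\subseteq\ker\phi_S$. ∎

### The structure of $R$

Let $V_i$ be the vector space with basis the paths ending at $i$, and $W_i$ the vector space with basis the copaths ending at $i$. When multiplying in $R$, we read $p$ as $x_p$ and $q$ as $y_q$. Put
$$H_i=V_iB_iW_i,\qquad J(L)=\sum_{i\in L}H_i,\qquad J_{<i}=\sum_{k<i}H_k.$$

**Proposition 4.2.**

1. *We have $R=\sum_iH_i$. For each lower set $L$, the space $J(L)$ is the ideal generated by $\{e_i:i\in L\}$.*
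2. *There is a nondegenerate bilinear form on $W_i\times V_i$ such that $wv\equiv\langle w,v\rangle e_i\pmod{J_{<i}}$.*
3. *Multiplication gives a linear isomorphism $\bigoplus_iV_i\otimes B_i\otimes W_i\to R$.*

*Proof.* (1) Let $R^+$ be the subalgebra generated by $B$ and the $x_\alpha$, and $R^-$ the subalgebra generated by $B$ and the $y_\alpha$.

In a product $b_1x_{\alpha_1}\cdots b_nx_{\alpha_n}$ with proper arrows, (R1) and (R4) let us expand each $b_r$ in terms of $\{e_{g(s\alpha_r)}\}\cup\Gamma_{s\alpha_r}$. A nonzero resulting term either comes from a path or can be shortened by (B2). Thus $R^+e_i=V_iB_i$. Symmetrically, $e_iR^-=B_iW_i$.

Using (R3) and (B3), induction on the number of factors $x_\beta$ gives $y_\alpha R^+\subseteq R^+R^-$. So $R^+R^-$ is a left ideal containing every $e_i$, and $R=R^+R^-=\sum_iH_i$.

Since $H_ke_i=0$ unless $k\le i$, we get
$$RH_i\subseteq Re_iR^-\subseteq\sum_{k\le i}H_k.$$
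The same holds for $H_iR$, and (1) follows.

(2) Let $p$ be a path and $q$ a copath, both ending at $i$, with coefficients $b_r$ and $b'_r$ respectively. Define
$$\langle q,p\rangle=\prod_r\phi_{s\alpha_r}(b'_rb_r)$$
if they have the same sequence of arrows $(\alpha_r)$, and $\langle q,p\rangle=0$ otherwise. This form is an orthogonal sum of tensor products of nondegenerate forms, so it is nondegenerate.

We prove the congruence by induction on length. If $p$ or $q$ is empty, it follows from (R1). Otherwise write $p=(b,\beta,p')$ and $q=(b',\alpha,q')$. By (R3), $y_qx_p=0$ unless $s\alpha=s\beta$, in which case
$$y_qx_p=\phi_{s\alpha}(b'b)\,y_{q'}y_\alpha x_\beta x_{p'}.$$
If $t\alpha=t\beta$, apply (B3) and the induction hypothesis.

If $t\alpha\not\subseteq t\beta$, then $y_\alpha x_\beta$ is $0$ or $x_\gamma y_\delta$, with $\delta$ proper and $s\delta=t\beta$. When $p'$ is nonempty, $y_\delta x_{p'}=0$ by (4.1). When $p'$ is empty, $g(t\delta)<g(t\beta)=i$, so $y_\delta\in J_{<i}$. In either case $y_qx_p\in J_{<i}$. The case $t\beta\not\subseteq t\alpha$ is symmetric.

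(3) Surjectivity follows from (1). Suppose that a nonzero element $\sum r_k$ of the direct sum maps to $0$, and choose $i$ maximal with $r_i\ne0$. By nondegeneracy, contracting $r_i$ with suitable $w\in W_i$ and $v\in V_i$ gives a nonzero $b\in B_i$.

Multiplying the relation by $w$ on the left and by $v$ on the right shows that the image of $b$ in $R$ lies in $J(I\setminus{\uparrow}i)$. This ideal annihilates the module of Lemma 4.1, while $b$ does not. This is a contradiction. ∎

Consequently $\bar H_i=J({\downarrow}i)/J_{<i}$ is the space $V_i\otimes B_i\otimes W_i$ with multiplication
$$(v\otimes b\otimes w)(v'\otimes b'\otimes w')=\langle w,v'\rangle\,v\otimes bb'\otimes w'.$$
Any finite-dimensional subspaces of $V_i$ and $W_i$ lie in a finite-dimensional nondegenerate pair of subspaces containing the empty path and the empty copath. Choose dual bases beginning with these two elements. This exhibits $\bar H_i$ as a directed union of algebras $M_n(B_i)$, each having $B_i$ as its upper left corner. Hence
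$$\bar H_i\text{ is locally matricial, and }K_0(B_i)\to K_0(\bar H_i)\text{ is an order isomorphism}.\tag{4.4}$$

## 5. Ordered $K_0$ and ideals

We use some standard facts about a locally matricial algebra $E$, which follow from the matricial case by taking direct limits. For an ideal $J$, the algebras $J$ and $E/J$ are locally matricial, and
$$0\to K_0(J)\to K_0(E)\to K_0(E/J)\to0\tag{5.1}$$
is exact. The first group has the induced order and the last has the quotient order. Moreover, $J\mapsto K_0(J)$ is a lattice isomorphism from the ideals of $E$ onto the directed convex subgroups of $K_0(E)$.

The unique proper arrow $\varepsilon$ of a block on a one-point set is called an *edge* from $g(s\varepsilon)$ to $g(t\varepsilon)$. A system is *ample* if, for all $k<j$ and every nonzero idempotent $f\in B_j$, it has infinitely many edges $\varepsilon$ from $j$ to $k$ with $\phi_{s\varepsilon}(f)=1$.

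Every system can be made ample by adding edges. The required functionals exist because $f$ either equals $e_j$ or is linearly independent of it.

**Proposition 5.1.** *The algebra $R$ of an ample system is locally matricial, and the inclusion $B\to R$ induces an order isomorphism $\iota\colon\Sigma(I,K_0(B_i))\to K_0(R)$.*

*Proof.* A *finite subsystem* is obtained by choosing finitely many blocks, finite subsets of their sets $X_c$, and a finite $I'\subseteq I$ containing the images of the resulting nodes. By Proposition 4.2(3), its algebra $R'$ embeds in $R$. The algebra $R$ is the directed union of these subalgebras.

A linear extension of $I'$ gives a finite chain of ideals of $R'$ whose factors are the algebras $\bar H_i$ of the subsystem. By (4.4) and the extension theorem, $R'$ is locally matricial. By (4.4), (5.1) and the five lemma, the map $\bigoplus_{i\in I'}K_0(B_i)\to K_0(R')$ is bijective. Passing to the limit, $R$ is locally matricial and $\iota$ is a group isomorphism.

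Suppose $\iota(\xi)\ge0$, and let $i$ be maximal in the support of $\xi$. The quotient $R/J(I\setminus{\uparrow}i)$ contains $\bar H_i$ as an ideal, and $\xi$ and $\xi_i$ have the same image in its $K_0$. By (5.1) and (4.4), $\xi_i>0$.

For the converse, let $f\in B_j$ be a nonzero idempotent and let $k_1,\dots,k_n<j$, with repetitions allowed. Choose distinct edges $\varepsilon_r$ from $j$ to $k_r$ with $\phi_{s\varepsilon_r}(f)=1$. Then $y_{\varepsilon_r}fx_{\varepsilon_{r'}}$ equals $e_{k_r}$ for $r=r'$ and $0$ otherwise. So the elements $fx_{\varepsilon_r}y_{\varepsilon_r}f$ are orthogonal idempotents below $f$, equivalent to the respective $e_{k_r}$. Therefore
$$[f]\ge[e_{k_1}]+\dots+[e_{k_n}]\quad\text{in }K_0(R).\tag{5.2}$$

Now let $\xi$ be positive in the Hahn sum. Assign each non-maximal element $k$ of its support to a maximal element $j>k$ of the support. For each maximal $j$, the class $\xi_j$ dominates the class of a nonzero idempotent of $B_j$. For every other $k$, we have $\xi_k\ge-n_k[e_k]$ for some $n_k\ge0$. Applying (5.2) for each $j$ and adding gives $\iota(\xi)\ge0$. ∎

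**Proof of Theorem 1.** Suppose $G_i\cong K_0(B_i)$ with $B_i$ locally matricial. An order-unit of $G_i$ comes from some matricial subalgebra, whose identity is then a full idempotent of $B_i$. Replacing $B_i$ by the corresponding corner, we may assume that it is unital. Now apply Proposition 5.1 to any ample system with these $B_i$.

Conversely, suppose $\Sigma(I,G_i)\cong K_0(E)$ with $E$ locally matricial. The subgroups $\bigoplus_{k<i}G_k\subseteq\bigoplus_{k\le i}G_k$ are directed and convex, and their ordered quotient is $G_i$. They correspond to ideals $J'\subseteq J$ of $E$, and $K_0(J/J')\cong G_i$. ∎

**Proposition 5.2.** *If the system is ample and every $B_i$ is simple, then $L\mapsto J(L)$ makes $R$ an $I$-ring, and $J_i=Re_iR$.*

*Proof.* For an edge $\varepsilon$ from $i$ to $k$ we have $e_k=y_\varepsilon e_ix_\varepsilon$. Hence $J({\downarrow}i)=Re_iR$. By Proposition 4.2, it remains to show that every ideal $J$ equals $J(L)$, where $L$ is the lower set $\{i:e_i\in J\}$.

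Suppose not. Then $J$ contains a nonzero element $r=\sum_{k\notin L}r_k$ with $r_k\in H_k$. Choose $i$ maximal with $r_i\ne0$. For $w\in W_i$, $v\in V_i$ and $k\ne i$ in the support of $r$, we have
$$wr_kv\in J({\downarrow}k)\cap J({\downarrow}i)\subseteq J_{<i}.$$
So, for suitable $w$ and $v$, the element $wrv$ is congruent modulo $J_{<i}$ to a nonzero element of $B_i$. Since $B_i$ is simple, $e_i+z\in J$ for some $z\in e_iJ_{<i}e_i$.

Write $z$ as a finite sum of terms $x_pby_q$, where each $p$ is a nonempty path starting at $i$. Given $k<i$, choose an edge $\varepsilon$ from $i$ to $k$ that occurs in none of these paths. By (R3), $y_\varepsilon z=0$, so
$$e_k=y_\varepsilon(e_i+z)x_\varepsilon\in J.$$
Thus $J_{<i}\subseteq J$. Hence $z\in J$ and $e_i\in J$, contradicting $i\notin L$. ∎

## 6. Primitive ideals

In the next two propositions, $R$ is the algebra of an ample system in which all $B_i$ are simple.

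**Proposition 6.1.** *If the system contains a block $A(X)$, then the filter $F={\uparrow}g([X]^{<\omega})$ belongs to $\operatorname{Prim}_\ell R$.*

*Proof.* For nodes $S\subseteq T$ of this block, let $a_{S,T}\in R$ be the sum of the $x_\alpha$ over all arrows from $S$ to $T$. Each ordering of $T$ is a shuffle of a unique ordering of $S$ and a unique ordering of $T\setminus S$. Therefore
$$a_{\emptyset,T}=a_{\emptyset,S}\,a_{S,T},$$
and the right ideals $a_{\emptyset,S}R$ are downward directed.

We have $a_{\emptyset,S}\in Re_{g(S)}$, and $y_\alpha a_{\emptyset,S}=e_{g(S)}$ for any arrow $\alpha$ from $\emptyset$ to $S$. So $a_{\emptyset,S}$ generates the ideal $J_{g(S)}$, and Lemma 2.2 applies. ∎

We now show that every primitive filter that is not countably generated comes from a single block.

**Proposition 6.2.** *Suppose $F\in\operatorname{Prim}_\ell R$ is not countably generated. Then there are a block $A_c$ and a simple left $A_c$-module $Q$ such that $F={\uparrow}\{g(S):1_SQ\ne0\}$.*

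*Proof.* Let $M$ be a simple left module with annihilator $P_F$, so that $F=\{i:e_iM\ne0\}$. For $k\in F$ we have $M=J_kM$. Hence, for every $j\in I$,
$$e_jM=\sum\{x_pM:\ p\text{ is a path from }j\text{ to some }i\le k\}.\tag{6.1}$$

For a block $A_c$, form the external direct sum $M_c=\bigoplus_Se_{g(S)}M$ over its nodes. By (R1) and (R2), this is an $A_c$-module, with $1_S$ acting as the projection onto the $S$-summand. Inside that summand put
$$M_S^0=\{m\in e_{g(S)}M:\ y_\alpha m=0\text{ for all proper }\alpha\text{ with }s\alpha=S\}.$$
Define
$$Q_c=M_c\Big/\sum_SA_cM_S^0.$$

*Step 1: some $Q_c$ is nonzero.* Suppose that all $Q_c$ vanish. We claim that
$$\partial m=\sum_{\alpha\text{ proper}}y_\alpha Bm$$
is finite-dimensional for every $m\in M$.

For each $j\in F$ there is $k\in F$ with $k<j$. So by (6.1), it suffices to treat $m=bx_\beta m'$ with $b\in B$ and $\beta$ proper. Put $S=s\beta$ and $m''=x_\beta m'$. By (R3), $\partial m$ lies in the span of the elements $y_\alpha m''$ with $s\alpha=S$.

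Since $Q_c=0$ for the block containing $S$, property (B4) shows that $m''$ is a finite sum of elements $x_\gamma z$, with $s\gamma=S$ and $z\in M^0_{t\gamma}$. By (B3), for $s\alpha=S$ we have $y_\alpha x_\gamma z=0$ unless $t\alpha\subseteq t\gamma$. This leaves finitely many $\alpha$, and the claim follows.

Fix $0\ne m\in M$. By iterating the claim, the elements $y_qm$, for $q$ of any fixed length, span a finite-dimensional space. Thus $\sum_iW_im$ has countable dimension. This sum is direct because $W_im\subseteq e_iM$. Hence $C=\{i:W_im\ne0\}$ is a countable subset of $F$. Now
$$M=Rm=\sum_{i\in C}V_iB_iW_im,$$
and $e_jV_i=0$ unless $j\ge i$. So $F={\uparrow}C$, a contradiction.

*Step 2: construction of $Q$.* Fix $c$ with $Q_c\ne0$. For $k\in F$, let $D_k$ be the ideal of $A_c$ generated by the $1_T$ with $g(T)\le k$. We claim that $D_kQ_c=Q_c$.

Let $S$ be a node of $A_c$, and let $p$ be a path from $g(S)$ to some $i\le k$. Write $x_p=x_\alpha x_{p'}$ as in (4.2), and regard $x_pM$ as a subspace of the $S$-summand of $M_c$.

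- If $p'$ is empty, then $g(t\alpha)=i\le k$, so $x_pM\subseteq D_kM_c$.
- If $p'$ is nonempty, then $x_{p'}M\subseteq M^0_{t\alpha}$ by (4.1), so $x_pM$ vanishes in $Q_c$.

The claim now follows from (6.1).

Take $0\ne q\in Q_c$. Since $D_k$ has local units, $q\in D_kq$ for all $k\in F$. Let $Q$ be a simple quotient of the cyclic module $A_cq$. Then $D_kQ\ne0$ for all $k\in F$. So for each $k\in F$ there is a node $T$ with $g(T)\le k$ and $1_TQ\ne0$. Conversely, $1_TQ\ne0$ implies $e_{g(T)}M\ne0$, that is, $g(T)\in F$. ∎

**Proof of Theorem 2.** Necessity is Proposition 2.3. Let $\mathcal L$ and $\mathcal R$ be admissible. Form a system with the given algebras $B_i$ and the following blocks.

- For each $F\in\mathcal L$ that is not countably generated, take a block $A(F)$, with $g$ given by Lemma 2.4 for $\mathcal L$.
- For each $F\in\mathcal R$ that is not countably generated, take a block $A(F)^{\mathrm{op}}$, with $g$ given by Lemma 2.4 for $\mathcal R$.
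- Add edges to make the system ample.

The normalized functionals at the nodes of the first two kinds of block are arbitrary. By Propositions 5.1 and 5.2, the algebra $R$ of this system is a locally matricial $I$-ring with the required ordered $K_0$.

The countably generated filters belong to $\operatorname{Prim}_\ell R$ by Proposition 2.3. The other members of $\mathcal L$ belong to it by Proposition 6.1 and Lemma 2.4(2).

Conversely, let $F\in\operatorname{Prim}_\ell R$. If $F$ is countably generated, it lies in $\mathcal L$ by (A1). Otherwise, Propositions 6.2 and 3.2 give $F={\uparrow}g([Y]^{<\omega})$, where $Y$ comes from a simple left module over one of the blocks. The set $Y$ must be uncountable. So the block is not an edge block, and by Proposition 3.2 it is not of the second kind. It is therefore of the first kind, and $F\in\mathcal L$ by Lemma 2.4(3).

Thus $\operatorname{Prim}_\ell R=\mathcal L$. The same argument applied to the opposite system gives $\operatorname{Prim}_rR=\mathcal R$. ∎

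**The unital versions.** Suppose $I$ has a finite cofinal subset. In either theorem, the sum of the classes $[e_m]$ over the maximal elements $m$ of $I$ is an order-unit of $K_0(R)$.

Any order-unit is the class of a full idempotent $f$ in some $M_n(R)$. The algebra $fM_n(R)f$ is unital, locally matricial and Morita equivalent to $R$; see [AM] for Morita theory of rings with local units. The equivalence preserves ordered $K_0$, the ideal lattice, and the left and right primitive ideals. It takes the class of the identity to $[f]$. ∎

**Proof of Corollary 3.** Here $I$ itself is a filter that is not countably generated, and $P_I=0$. Apply the unital version of Theorem 2 with all $B_i=K$, choosing each of $\mathcal L$ and $\mathcal R$ to be either the set of all filters or the set of countably generated filters.

For the last assertion take $I=\omega_1^{\mathrm{op}}$. The system then needs only one block on a set of size $\aleph_1$, together with $\aleph_1$ edges. So the algebra has dimension at most $\aleph_1$. Its dimension is uncountable by [AB]. ∎

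## 7. An example

Condition (A2) is a real restriction. Let $I=\omega_2^{\mathrm{op}}$. Its filters are the nonzero ordinals $\delta\le\omega_2$, each regarded as the set of its predecessors. The countably generated ones are those of cofinality at most $\omega$.

*A set $\mathcal A$ of filters satisfying (A1) is admissible if and only if either $\omega_2\notin\mathcal A$, or $\mathcal A$ contains a closed unbounded subset of $\omega_2$.*

For necessity, note that the ordinals closed under a given map $h\colon[\omega_2]^{<\omega}\to\omega_2$ form a closed unbounded set.

For sufficiency we verify (A2). For the filter $\omega_2$, choose $h(S)$ in the given closed unbounded set and larger than all ordinals in $S$. For a filter $\delta<\omega_2$, choose $h(S)$ at least as large as all ordinals in $S$, within a fixed cofinal subset of $\delta$ of order type $\operatorname{cf}\delta\le\omega_1$. An $h$-closed set then generates either $\delta$ or a countably generated filter.

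Thus a left primitive $I$-ring always has a closed unbounded set of left primitive quotients. Among $I$-rings that are primitive on neither side, left and right primitivity of the quotients at ordinals of cofinality $\omega_1$ can be prescribed arbitrarily and independently.
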